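\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem{Example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\wh}{\widehat}

\title{A short proof of the occupation time formula\\ for general L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu, Zhou and Yu expressed the joint law of a L\'evy process and its occupation time of a half-line, at an independent exponential time, in terms of the Wiener--Hopf factors. Their proof solves the problem for a class of jump diffusions and then takes two successive limits. We prove the formula directly, by deriving one convolution equation and restricting it to a half-line. The argument covers every L\'evy process, every terminal level and both signs of the Laplace parameter at once. It also shows that the kernel in the formula, originally defined by its Laplace transform, is a constant multiple of a tail probability.

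\medskip
\noindent\textbf{Mathematics Subject Classification:} 60G51, 60J55.
\end{abstract}

\section{Introduction}

The question of how long a random path stays on one side of a level goes back to L\'evy's arcsine law \cite{Levy}. For a standard Brownian motion $W$, it reads
\begin{equation}\label{arcsine}
\Prob\left(\int_0^t\ind{W_u\le 0}\,du\in ds\right)=\frac{ds}{\pi\sqrt{s(t-s)}},\qquad 0<s<t.
\end{equation}
Many analogues are now known for processes with jumps, especially in the spectrally negative case, where scale functions are available \cite{LRZ11,LRZ14}.

Applications such as step options require the occupation time together with the position of the process $X$, that is, the measure
\begin{equation}\label{problem}
\E_x\left[e^{-p\int_0^t\ind{X_s\le b}ds}\,\ind{X_t\in dy}\right].
\end{equation}
Transforms of \eqref{problem} were computed by Cai, Chen and Wan \cite{CCW} for double exponential jump diffusions, and by Gu\'erin and Renaud \cite{GR} for spectrally negative processes. Wu, Zhou and Yu \cite[Theorem 3.1]{WZY} found the Laplace transform in $t$ for every L\'evy process that is not compound Poisson. Their theorem is our subject.

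Earlier work on general L\'evy processes falls into two groups. The first approaches \eqref{problem} through a special class of processes. The proof in \cite{WZY} treats jump diffusions with rational jump transforms, using exit identities, smooth pasting and partial fractions. It removes a simple-root assumption by one limit and reaches general processes by another, with separate estimates for $p>0$ and $p<0$. Wu and Zhang \cite{WZ} later gave a proof for all L\'evy processes which, according to its abstract, also approximates the process; we have not consulted its full text.

The second group belongs to classical fluctuation theory. Gusak \cite{Gusak} obtained an integral transform for the time spent above an arbitrary level. Aurzada, D\"oring and Pitters \cite{ADP} computed the moments of the time spent above the starting point by Poisson sampling. The closest result is Dassios's identity \cite{Dassios} for the joint law of a sample quantile and the endpoint. It rests on the random walk identities of Wendel \cite{Wendel} and Port \cite{Port}; see also \cite{BCY}. Remark \ref{rem:dassios} explains that the formula of \cite{WZY} is in essence a transform of this identity. A proof along those lines needs the random walk identity and a passage to continuous time. After that it still needs the Wiener--Hopf factorization and an identification of the kernel.

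We show that the last two ingredients and the Feynman--Kac equation are enough. Splitting a supremum at an exponential time shows that the quotient of two Wiener--Hopf factors of the same side, at different rates, is the transform of an explicit signed measure on a half-line. The Feynman--Kac equation then becomes a sum of two measures, one on each side of $b$, and the formula is read off from one of them. The argument involves no special class of processes, no limit and no analytic continuation. It uses two textbook facts, and the Appendix proves both in a few lines.

The separation of supports is the classical Wiener--Hopf method. Wendel \cite{Wendel} and de Smit \cite{deSmit} applied arguments of this kind to ordered partial sums. The splitting of the supremum is Lindley's recursion \cite{Lindley}; a related factorization for reflected processes appears in \cite{FLB}. For $p>0$, the quotient in \eqref{laplace} below is known to be the transform of a maximum over Poisson observation times; see Boxma and Mandjes \cite{BM} and Albrecher and Ivanovs \cite{AI}. Our contribution is to combine these ideas into a direct proof.

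Section 2 fixes notation and proves the quotient lemma. Section 3 states the theorem and two consequences, and Section 4 proves the theorem. Sections 5 and 6 contain examples and closing comments.

\section{Some preliminary results}

Let $X$ be a real L\'evy process. Under $\Prob_x$ it starts at $x$, and we drop the subscript when $x=0$. Its exponent $\Psi$ is defined by $\E[e^{i\theta X_t}]=e^{-t\Psi(\theta)}$. Put $\overline X_t=\sup_{s\le t}X_s$ and $\underline X_t=\inf_{s\le t}X_s$. For $\lambda>0$, let $e(\lambda)$ be an exponential time of rate $\lambda$, independent of $X$, and write
\[
\mu_\lambda,\quad S_\lambda,\quad I_\lambda
\qquad\text{for the laws under $\Prob$ of}\qquad
X_{e(\lambda)},\quad \overline X_{e(\lambda)},\quad \underline X_{e(\lambda)}.
\]
The Fourier transform of a finite signed measure $m$ is $\wh m(\theta)=\int e^{i\theta z}m(dz)$.

The two textbook facts are the following; see \cite[Theorem VI.5 and Proposition I.15]{Bertoin} or the Appendix. We count the zero process as compound Poisson.

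\begin{Lemma}[Wiener--Hopf factorization]\label{lem:WH}
Under $\Prob$, the variable $X_{e(\lambda)}-\overline X_{e(\lambda)}$ is independent of $\overline X_{e(\lambda)}$ and has law $I_\lambda$.
\end{Lemma}

\begin{Lemma}\label{lem:atoms}
If $X$ is not compound Poisson, then $\mu_\lambda$ has no atoms.
\end{Lemma}

Lemma \ref{lem:WH} gives $\mu_\lambda=S_\lambda*I_\lambda$, so that
\begin{equation}\label{WH}
\wh S_\lambda\,\wh I_\lambda=\wh\mu_\lambda=\frac{\lambda}{\lambda+\Psi}.
\end{equation}
In particular, $\wh S_\lambda$ and $\wh I_\lambda$ never vanish. The next lemma compares these factors at two rates, which may be in either order.

\begin{Lemma}\label{lem:quotient}
Let $\alpha,\beta>0$, and let $R_{\alpha,\beta}$ be the image of $S_\alpha*I_\beta$ under $z\mapsto\max\{z,0\}$. Then
\begin{equation}\label{quotient}
S_\alpha=S_\beta*G_{\alpha,\beta},\qquad\text{where}\qquad
G_{\alpha,\beta}=\frac{\alpha}{\beta}\,\delta_0+\frac{\beta-\alpha}{\beta}\,R_{\alpha,\beta}
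\end{equation}
is a finite signed measure on $[0,\infty)$ of total mass one. Likewise, $I_\alpha=I_\beta*H_{\alpha,\beta}$ for a finite signed measure $H_{\alpha,\beta}$ on $(-\infty,0]$.
\end{Lemma}

\begin{proof}
Take independent times $\sigma=e(\beta)$ and $\tau=e(\alpha)$, and put $U=\sup_{t\le\tau}(X_{\sigma+t}-X_\sigma)$. Then
\[
\overline X_{\sigma+\tau}=\overline X_\sigma+\max\big\{0,\ (X_\sigma-\overline X_\sigma)+U\big\}.
\]
By Lemma \ref{lem:WH} and the independence of increments, $\overline X_\sigma$, $X_\sigma-\overline X_\sigma$ and $U$ are independent, with laws $S_\beta$, $I_\beta$ and $S_\alpha$. Hence $\overline X_{\sigma+\tau}$ has law $S_\beta*R_{\alpha,\beta}$.

On the other hand, the density $g$ of $\sigma+\tau$ satisfies
\[
(\beta-\alpha)g(t)=\beta\cdot\alpha e^{-\alpha t}-\alpha\cdot\beta e^{-\beta t}.
\]
Integrating $\Prob(\overline X_t\in\cdot)$ against both sides gives
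$(\beta-\alpha)\,S_\beta*R_{\alpha,\beta}=\beta S_\alpha-\alpha S_\beta$,
which is \eqref{quotient}. For the infimum, apply this to $-X$.
\end{proof}

\section{Main results}

\subsection{The primary formula}

Fix $q>0$ and $p>-q$, and put $r=p+q>0$. For $b,y\in\R$, let
\[
A_t=\int_0^t\ind{X_s\le b}\,ds,\qquad
V_q(x)=\E_x\left[e^{-pA_{e(q)}}\ind{X_{e(q)}>y}\right].
\]
Define two probability measures and a function by
\begin{equation}\label{defs}
K_q=I_q*S_r,\qquad K_q'=S_q*I_r,\qquad
F_1(u)=-\frac pr\,K_q'\big((u,\infty)\big),\quad u\in\R.
\end{equation}

\begin{Theorem}\label{thm:main}
Let $X$ be any L\'evy process, $q>0$ and $p>-q$.

\smallskip
\noindent{\rm(i)} For all $x,y,b\in\R$,
\begin{equation}\label{main}
V_q(x)-\Prob_x\left(X_{e(q)}>y\right)=\int_{(-\infty,\,b-x]}F_1(y-x-z)\,K_q(dz).
\end{equation}

\noindent{\rm(ii)} For $s>0$,
\begin{equation}\label{laplace}
\int_0^\infty e^{-su}F_1(u)\,du
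=\frac1s\left(\frac{\E\big[e^{-s\overline X_{e(q)}}\big]}{\E\big[e^{-s\overline X_{e(p+q)}}\big]}-1\right).
\end{equation}

\noindent{\rm(iii)} If $X$ is not compound Poisson, then $F_1$ is continuous and $K_q$ has no atoms. In that case the integral in \eqref{main} may be taken over $(-\infty,b-x)$.
\end{Theorem}

\begin{Remark}
Theorem 3.1 of \cite{WZY} is the case where $X$ is not compound Poisson and $y\ge b$. There the right side of \eqref{main} is denoted by $J_1(b-x;y-b)$, the integral is over the open half-line, and $F_1$ is the continuous function on $(0,\infty)$ satisfying \eqref{laplace}. A continuous function is determined by its Laplace transform, so (i)--(iii) contain that theorem in full.
\end{Remark}

\subsection{Two corollaries}

Let $Z$ and $Z'$ be independent, with laws $K_q$ and $K_q'$, and let $f$ be a bounded Borel function.

\begin{Corollary}\label{cor:below}
For all $x,b\in\R$,
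\begin{equation}\label{below}
\E_x\left[e^{-pA_{e(q)}}f(X_{e(q)})\right]
=\E_x\left[f(X_{e(q)})\right]-\frac pr\,\E\left[f(x+Z+Z')\ind{x+Z\le b}\right].
\end{equation}
\end{Corollary}

\begin{proof}
For $f=\mathbf 1_{(y,\infty)}$ this is \eqref{main}. The half-lines $(y,\infty)$, $y\in\R$, determine a finite signed measure.
\end{proof}

\begin{Corollary}
For all $x,b\in\R$,
\[
\E_x\left[e^{-p\int_0^{e(q)}\ind{X_s\ge b}ds}f(X_{e(q)})\right]
=\E_x\left[f(X_{e(q)})\right]-\frac pr\,\E\left[f(x+Z+Z')\ind{x+Z'\ge b}\right].
\]
\end{Corollary}

\begin{proof}
Apply Corollary \ref{cor:below} to $-X$, which replaces $(Z,Z')$ by $(-Z',-Z)$.
\end{proof}

\begin{Remark}\label{rem:dassios}
Let $p\ne0$ and $T=e(r)+e(q)$, with independent summands. The pair $(e(r),T)$ has density $rq\,e^{-ps-qt}$ on $0<s<t$. Integrating over $s<A_t$ turns \eqref{below} into
\[
\Prob_x\big(A_T>e(r),\ X_T\in dy\big)=\Prob\big(x+Z\le b,\ x+Z+Z'\in dy\big).
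\]
Apart from ties, $A_T>e(r)$ means that the quantile of order $e(r)/T$ of the path on $[0,T]$ is at most $b$. So this is Dassios's identity \cite{Dassios} at exponential times, with the endpoints of the two independent copies split by Lemma \ref{lem:WH}. We do not use that identity in the proof.
\end{Remark}

\section{Proof of Theorem \ref{thm:main}}

Replacing $(b,y)$ by $(b-x,y-x)$, we may assume that $x=0$. Define
\[
\nu(dz)=\E\left[e^{-pA_{e(q)}}\ind{X_{e(q)}\in dz}\right].
\]
This measure is finite, because
\begin{equation}\label{bound}
e^{-qt-pA_t}\le e^{-\min\{q,r\}t}.
\end{equation}
Write $\nu_-$ and $\nu_+$ for its restrictions to $(-\infty,b]$ and $(b,\infty)$, and $K_-$ for the restriction of $K_q$ to $(-\infty,b]$.

\medskip
\noindent\textbf{Step 1: the Feynman--Kac equation.}
Along every path,
\[
e^{-pA_t}=1-p\int_0^te^{-pA_s}\ind{X_s\le b}\,ds.
\]
Multiply by $qe^{-qt}e^{i\theta X_t}$, take expectations and integrate over $t>0$. Fubini's theorem applies by \eqref{bound}. Writing $t=s+u$ and using the independence of increments at time $s$, we get
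\[
\wh\nu(\theta)=\wh\mu_q(\theta)
-p\int_0^\infty e^{-qs}\,\E\left[e^{-pA_s+i\theta X_s}\ind{X_s\le b}\right]ds
\int_0^\infty qe^{-qu}\,\E\left[e^{i\theta X_u}\right]du.
\]
The two integrals equal $\wh\nu_-(\theta)/q$ and $\wh\mu_q(\theta)$. Therefore
\begin{equation}\label{FK}
\nu=\mu_q-\frac pq\,\nu_-*\mu_q.
\end{equation}

\medskip
\noindent\textbf{Step 2: separation at $b$.}
Since $\wh\mu_q=q/(q+\Psi)$ and $\nu=\nu_++\nu_-$, equation \eqref{FK} says that
\[
(q+\Psi)\,\wh\nu_++(r+\Psi)\,\wh\nu_-=q.
\]
Multiply by $\wh K_q=\wh I_q\wh S_r$, and use \eqref{WH} with $\lambda=q$ and $\lambda=r$:
\[
q\,\wh\nu_+\,\frac{\wh S_r}{\wh S_q}+r\,\wh\nu_-\,\frac{\wh I_q}{\wh I_r}=q\,\wh K_q.
\]
By Lemma \ref{lem:quotient} and the uniqueness of Fourier transforms,
\begin{equation}\label{split}
q\,\nu_+*G_{r,q}+r\,\nu_-*H_{q,r}=q\,K_q.
\end{equation}
The first term is carried by $(b,\infty)$, since $G_{r,q}$ is carried by $[0,\infty)$. The second is carried by $(-\infty,b]$, since $H_{q,r}$ is carried by $(-\infty,0]$. Restricting \eqref{split} to $(-\infty,b]$ thus gives
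\[
r\,\nu_-*H_{q,r}=q\,K_-.
\]
Convolve both sides with $K_q'=I_r*S_q$. As $H_{q,r}*I_r*S_q=I_q*S_q=\mu_q$, the result is $r\,\nu_-*\mu_q=q\,K_-*K_q'$. Substituting this in \eqref{FK} yields
\[
\nu=\mu_q-\frac pr\,K_-*K_q'.
\]
Evaluating both sides on $(y,\infty)$ proves (i).

\medskip
\noindent\textbf{Step 3: the kernel.}
By \eqref{quotient} and \eqref{defs}, $F_1(u)=-G_{q,r}((u,\infty))$ for $u\ge0$. Hence
\[
\int_0^\infty e^{-su}F_1(u)\,du=\frac1s\int_{[0,\infty)}(e^{-sz}-1)\,G_{q,r}(dz).
\]
Since $G_{q,r}$ has total mass one and $S_q=S_r*G_{q,r}$, this proves (ii).

Finally, Lemma \ref{lem:quotient} gives $K_q=\mu_q*G_{r,q}$ and $K_q'=\mu_q*H_{r,q}$. If $X$ is not compound Poisson, then $\mu_q$ has no atoms by Lemma \ref{lem:atoms}, and so neither do these convolutions. This proves (iii). \qed

\section{Examples}

In both examples we take $x=b=0$ and $f=1$ in \eqref{below}, which gives
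\begin{equation}\label{mass}
\E\left[e^{-pA_{e(q)}}\right]=1-\frac pr\,K_q\big((-\infty,0]\big).
\end{equation}

\begin{Example}
Let $X$ be a standard Brownian motion. Both $\overline X_{e(\lambda)}$ and $-\underline X_{e(\lambda)}$ are exponential with rate $\sqrt{2\lambda}$, so $K_q((-\infty,0])=\sqrt r/(\sqrt r+\sqrt q)$. Then \eqref{mass} becomes
\[
\E\left[e^{-pA_{e(q)}}\right]=\sqrt{\frac qr}
=\int_0^\infty qe^{-qt}\int_0^t\frac{e^{-ps}}{\pi\sqrt{s(t-s)}}\,ds\,dt,
\]
which is the double transform of \eqref{arcsine}.
\end{Example}

\begin{Example}
Let $X$ be a Poisson process of rate $c$. Here $I_q=\delta_0$, so $K_q=S_r$ has an atom of mass $r/(r+c)$ at $0$. The right side of \eqref{mass} equals $(q+c)/(r+c)$. This agrees with a direct computation, since $A_{e(q)}$ is exponential with rate $q+c$. For compound Poisson processes, the endpoint of the half-line in \eqref{main} therefore cannot be dropped.
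\end{Example}

\section{Conclusion}

The formula of Wu, Zhou and Yu follows from restricting the single identity \eqref{split} to a half-line. The only fluctuation theory required is the independence in Lemma \ref{lem:WH}. Excluding compound Poisson processes serves only to make the kernel continuous and the endpoint immaterial. With the explicit kernel \eqref{defs}, the condition $y\ge b$ is not needed.

\appendix
\section{Proofs of Lemmas \ref{lem:WH} and \ref{lem:atoms}}

These standard arguments are included so that the proof can be checked without other sources.

\begin{proof}[Proof of Lemma \ref{lem:WH}]
For $h>0$, put $Y_k=X_{kh}$, $N=\lfloor e(\lambda)/h\rfloor$ and $M=\max_{k\le N}Y_k$. Then $\Prob(N=n)=(1-\rho)\rho^n$, where $\rho=e^{-\lambda h}$. Decompose according to the first index $k$ at which $M$ is attained, and write $N=k+l$. For bounded Borel $f$ and $g$, this gives
\begin{align*}
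\E[f(M)g(Y_N-M)]=(1-\rho)
&\sum_{k\ge0}\rho^k\,\E\big[f(Y_k);\ Y_j<Y_k\text{ for all }j<k\big]\\
\times&\sum_{l\ge0}\rho^l\,\E\big[g(Y_l);\ Y_j\le0\text{ for all }j\le l\big].
\end{align*}
The product form shows that $M$ and $Y_N-M$ are independent. Reversing the order of the first $N$ steps shows that $Y_N-M$ has the law of $\min_{k\le N}Y_k$.

The path of $X$ is right-continuous, and almost surely continuous at $e(\lambda)$. Hence, as $h\downarrow0$, the variables $Y_N$, $M$ and $\min_{k\le N}Y_k$ converge almost surely to $X_{e(\lambda)}$, $\overline X_{e(\lambda)}$ and $\underline X_{e(\lambda)}$. Independence and equality in law pass to the limit.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:atoms}]
Suppose that $\mu_\lambda(\{z\})>0$, and let $B=\{t\ge0:X_t=z\}$. By the independence of increments,
\[
\mu_\lambda(\{z\})\,\Prob(X_h\ne0)
=\E\int_0^\infty\lambda e^{-\lambda t}\,\mathbf 1_B(t)\big(1-\mathbf 1_B(t+h)\big)\,dt.
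\]
The right side tends to $0$ as $h\downarrow0$, by the continuity of translations in $L^1_{\rm loc}$ and bounded convergence. So for some $h>0$ we have $\Prob(X_h\ne0)\le1/4$, and then $|e^{-h\Psi}-1|\le1/2$ on $\R$. Since $\Psi$ is continuous and $\Psi(0)=0$, the function $-h\Psi$ is the principal logarithm of $e^{-h\Psi}$. Thus $\Psi$ is bounded.

In the L\'evy--Khintchine formula, a bounded real part excludes a Gaussian component. It also forces the L\'evy measure to be finite: average over $\theta\in[0,n]$ and apply Fatou's lemma as $n\to\infty$. A bounded imaginary part then excludes a drift. Hence $X$ is compound Poisson.
\end{proof}

\end{document}
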